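\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{claim}[subsubsection]{Claim}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\down}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Weil}{\operatorname{Weil}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mult}{\operatorname{mult}}
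\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Shokurov's inequality]{On Shokurov's inequality:\\
Towers of rationally connected fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,D=\sum d_iD_i)$ be a complex projective log canonical pair with
$-(K_X+D)$ nef. We prove that in Shokurov's inequality
\begin{center}
$\sum d_i\le \rk\Weil(X)/(\text{algebraic equivalence})+\dim X$
\end{center}
the dimension can be replaced by the maximal length of a tower of rationally
connected fibrations on $X$. As a consequence, if $X$ is rationally connected
and the pair has complexity $c$, then $X$ is birationally fibred over a
projective space with rationally connected fibres of dimension at most
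$18c/13$. We show that the constant $18/13$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about what a boundary with many components says about the
birational type of a variety. Let $(X,D=\sum d_iD_i)$ be a complex projective
log canonical pair of dimension $n\ge1$, with $d_i\in\QQ_{>0}$ and $-(K_X+D)$
nef. Denote algebraic equivalence by $\approx$. Let $r(D)$ be the rank of the
subgroup of $\Weil(X)/\approx$ generated by the $D_i$. We call
\[
c(X,D)=n+r(D)-\sum d_i
\]
the \emph{complexity} of the pair. Shokurov \cite{Sh} conjectured that
\begin{equation}\label{eq-Sh}
\sum d_i\le\rk(\Weil(X)/\approx)+n,
\end{equation}
with equality only on toric varieties, and he proved this for surfaces.
Prokhorov \cite{Pr} proved it for purely log terminal threefold pairs with
$K_X+D\equiv0$. The general case is due to Brown, McKernan, Svaldi and Zong
\cite{BMSZ}, and the relative version to Moraga and Svaldi \cite{MS}. By
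\cite{BMSZ}, $X$ is toric as soon as $c(X,D)<1$, and the base of the maximal
rationally connected (MRC) fibration has dimension at most $c(X,D)$.

Less is known for large complexity. The closest results are two theorems of
Moraga, in which the rank of the whole class group is used in place of $r(D)$.
If $K_X+D\sim0$, so that all $d_i=1$, then a crepant model of a pair of
complexity $c$ carries a tower of Mori fibre spaces with at least $n-c$ conic
fibrations \cite[Theorem 1.2]{Mo1}. For arbitrary coefficients, a klt Fano
variety of complexity less than $c$ is birationally fibred over a projective
space with relative dimension at most an unspecified constant $R(c)$
\cite[Theorem 1.3]{Mo2}.

We strengthen \eqref{eq-Sh} itself. A \emph{rationally connected fibration} is
a dominant rational map whose geometric generic fibre is irreducible,
rationally connected and of positive dimension. A \emph{tower} of length
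$l\ge0$ on $X$ is a sequence of such fibrations
\[
X=X_l\dashrightarrow X_{l-1}\dashrightarrow\cdots\dashrightarrow X_0 .
\]
Its \emph{layers} are their generic fibres. A layer is \emph{split} if it is
birational to $\PP^1$ over the function field of its base. Let $\ell(X)$ be the
maximal length of a tower on $X$. This is a birational invariant, and
$\ell(X)\le n-\dim Z$, where $Z$ is the base of the MRC fibration. It can be
much smaller: $\ell(X)=1$ for a birationally rigid Fano variety of any
dimension.

\begin{theorem}\label{Th-1}
Let $(X,D=\sum d_iD_i)$ be a complex projective log canonical pair such that
$-(K_X+D)$ is nef. Then
\begin{equation}\label{eq-main}
\sum d_i\le r(D)+\ell(X).
\end{equation}
More precisely, there are universal constants
\[
\tau_1=0,\qquad\tau_2=\tfrac12,\qquad\tau_3=\tfrac56,\qquad
0<\tau_d<1\quad(d\ge4)
\]
such that some tower on $X$, with $p$ split layers and with non-split layers
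$F_1,\dots,F_m$, satisfies
\begin{equation}\label{eq-fine}
\sum d_i\le r(D)+p+\sum_{j=1}^m\tau_{\dim F_j}.
\end{equation}
Moreover:
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item if equality holds in \eqref{eq-main}, then $X$ is birational to
$Z\times\PP^{\ell(X)}$ with $Z$ not uniruled;
\item if $\sum d_i=\rk(\Weil(X)/\approx)+\ell(X)$, then $X$ is toric and
$\down D$ is contained in a toric boundary.
\end{enumerate}
\end{theorem}

For a threefold, \eqref{eq-fine} bounds $\sum d_i-r(D)$ by $2$ if $X$ is not
rational, by $3/2$ if $X$ is not birational to a conic bundle, and by $5/6$ if
$X$ is a birationally rigid Fano variety. In every dimension it gives a linear
bound for the problem considered in \cite{Mo2}, with no Fano hypothesis.

\begin{corollary}\label{Cor}
In the situation of Theorem~\ref{Th-1}, let $Z$ be the base of the MRC
fibration of a resolution of $X$. For some $p\ge0$ there is a dominant rational
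map $X\dashrightarrow Z\times\PP^p$ whose general fibre is rationally connected
(possibly a point) of dimension at most
\[
\tfrac{18}{13}\bigl(c(X,D)-\dim Z\bigr).
\]
\end{corollary}

Linear projections of Fano hypersurfaces suggest that fibres of dimension
$\lceil c(X,D)\rceil$ should always suffice. This is false. In fact none of
the constants $1/2$, $5/6$ and $18/13$ can be lowered.

\begin{theorem}\label{Th-2}
Let $d\in\{2,3\}$ and $m\ge1$. There are a complex klt Fano variety $X$ of
dimension $md+1$ with $\rk\Cl(X)=1$, a log canonical pair $(X,D)$ with
\[
K_X+D\sim_\QQ0,\qquad\sum d_i=2+m\tau_d,
\]
and a tower $X=X_m\dashrightarrow\cdots\dashrightarrow X_0=\PP^1$ with
$d$-dimensional layers, such that every rationally connected fibration of $X$
over a positive-dimensional base is birationally one of the maps
$X\dashrightarrow X_j$. For $d=3$ the least relative dimension of a rationally
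connected fibration of $X$ over a projective space is
$3m=\frac{18}{13}c(X,D)$.
\end{theorem}

As in \cite{Pr}, the proof of Theorem~\ref{Th-1} starts by running the minimal
model program. This reduces it to Fano varieties of Picard number one over
function fields. The main step is \ref{case-point}. There we change the model
and the boundary together, and show that in the absence of a fibration two
boundary components are enough.

\section{Preliminaries}
\subsection*{Notation}
We follow the terminology of \cite{KM}, except that we work with log
discrepancies. An \emph{lc place} is a divisor of log discrepancy zero.
Boundaries have rational coefficients, and $|B|$ is the sum of the coefficients
of $B$. A \emph{CY pair} is a projective lc pair with $K_X+B\sim_\QQ0$. A
projective variety $X$ is \emph{of Fano type} if $-(K_X+\Delta)$ is nef and big
for some klt pair $(X,\Delta)$. Rational connectedness refers to a smooth
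projective model. We use inversion of adjunction \cite[5.50]{KM}, \cite{Kk}
freely.

In Sections 2--4 the ground field $k$ is a finitely generated extension of
$\CC$. Varieties are geometrically integral, while prime divisors,
$\QQ$-factoriality and the Picard number $\rho$ are understood over $k$.
Geometric statements can be checked over $\bar k$, which is isomorphic to
$\CC$. The following results of \cite[1.3.2, 1.3.3, 1.4.3]{BCHM} hold over $k$,
as one sees by applying their relative versions over a complex variety with
function field $k$.
\begin{itemize}
\item Let $X$ be $\QQ$-factorial, klt and projective over $T$. If $K_X$ is not
pseudo-effective over $T$, then some $K_X$-MMP over $T$ ends with a Mori fibre
space.
\item On a $\QQ$-factorial variety of Fano type one can run a terminating MMP
for any divisor. All its steps are of Fano type.
\item A klt pair has a small $\QQ$-factorialization. Any exceptional divisor of
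log discrepancy at most one is the only exceptional divisor of some projective
birational morphism from a $\QQ$-factorial variety.
\end{itemize}
The base of a $\QQ$-factorial klt Mori fibre space is $\QQ$-factorial and klt
\cite[3.36]{KM}, \cite{Fu}. Its generic fibre is a $\QQ$-factorial klt Fano
variety with $\rho=1$, and is rationally connected \cite{Zh}. By \cite{GHS},
rationally connected fibrations can be composed, and the base of the MRC
fibration is not uniruled.

A \emph{generalized CY pair} is a projective generalized lc pair $(X,B+M)$ in
the sense of \cite{BZ}, with rational data and $K_X+B+M\sim_\QQ0$. Here $M$ is
the push-forward of a nef divisor on a higher model, so it is pseudo-effective.
If $X$ is $\QQ$-factorial, then $(X,B)$ is lc by the negativity lemma. We need
the canonical bundle formula in the following form.

\begin{theorem}[{\cite[Theorem 1.4]{Fi}}]\label{cbf}
Let $(X,B+M)$ be a generalized CY pair and let $f\colon X\to Z$ be a
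contraction. Then $Z$ carries a generalized CY pair $(Z,B_Z+M_Z)$. The
coefficient of a prime divisor $P$ in $B_Z$ is $1-t_P$, where $t_P$ is the
generalized lc threshold of $f^*P$ over the generic point of $P$.
\end{theorem}

The construction commutes with passing to $\bar k$, so it applies over $k$.

\subsection{Weights}
The constants $\tau_1,\tau_2,\tau_3$ are given in Theorem~\ref{Th-1}. For
$d\ge4$ let $\tau_d$ be the supremum of all $t\in(0,1)$ for which there is a
complex $d$-dimensional CY pair $(X,S+tF)$, where $S$ and $F\ne0$ are reduced
divisors without common components. By the global ACC
\cite[Theorem 1.5]{HMX}, these $t$ contain no strictly increasing sequence.
Hence $\tau_d<1$.

Give a split layer weight $1$, and any other layer of dimension $d$ weight
$\tau_d$. Let $\wt(X)$ be the largest total weight of a tower on $X$. If
$X\dashrightarrow Z$ is a rationally connected fibration with generic fibre
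$F$, then
\begin{equation}\label{eq-add}
\wt(X)\ge\wt(F)+\wt(Z).
\end{equation}
Indeed, any tower on $F$ can be prolonged to $\Spec k(Z)$ and then followed by
a tower on $Z$.

\subsection{Decompositions}
We use a variant of a notion from \cite{BMSZ}. Let $B$ be a boundary on a
$\QQ$-factorial projective variety $X$. A \emph{decomposition} $\Sigma$ of $B$
is a finite collection of non-zero effective $\QQ$-divisors $S_i$ and numbers
$a_i>0$ such that $\sum a_i(S_i)_{\mathrm{red}}\le B$. Put
\[
e(\Sigma)=\sum a_i-\dim\langle S_i\rangle,
\]
where the span is taken in $N^1(X)$. We say that $\Sigma$ is \emph{spanning} if
$\langle S_i\rangle=N^1(X)$. It suffices to prove the following statement.

\begin{proposition}\label{Prop}
Let $(X,B+M)$ be a generalized CY pair over $k$ with $X$ $\QQ$-factorial and
klt, and let $\Sigma$ be a decomposition of $B$. Then $e(\Sigma)\le\wt(X)$. If
$\Sigma$ is spanning and $X$ is not rationally connected, then
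$e(\Sigma)\le\wt(X)-1$.
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{Th-1}]
Let $(Y,D_Y)\to(X,D)$ be a $\QQ$-factorial dlt modification \cite[1.36]{Ko2}
and put $M=-(K_Y+D_Y)$. Let $\Sigma$ consist of the components of $D_Y$ with
their coefficients. Each exceptional divisor adds $1$ to the sum of the
coefficients and at most $1$ to the rank. Hence
\[
\sum d_i-r(D)\le e(\Sigma)\le\wt(X)\le\ell(X).
\]
This gives \eqref{eq-main} and \eqref{eq-fine}. If equality holds throughout,
then some tower of length $\ell(X)$ has only split layers. It cannot be
prolonged, so its last term is not uniruled. This is (i).

In case (ii) we also get $r(D)=\rk(\Weil(X)/\approx)$, so $\Sigma$ is spanning.
Thus $X$ is rationally connected, and $\ell(X)=n$ by (i). Now
\cite[Theorem 1.2]{BMSZ} applies.
\end{proof}

\begin{proof}[Deduction of Corollary~\ref{Cor}]
Prolong the tower in \eqref{eq-fine} so that $X_0=Z$. For each split layer
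choose a generator of the corresponding extension of function fields. These
$p$ functions define a map $X\dashrightarrow Z\times\PP^p$. Adjoin to each
field $\CC(X_j)$ the generators belonging to the layers above $X_j$. This
factors our map into fibrations whose generic fibres are the non-split layers,
after purely transcendental extensions of their ground fields. So the general
fibre is rationally connected of dimension $\delta=n-\dim Z-p$. Since
$\tau_d\le\frac5{18}d$ for all $d$, inequality \eqref{eq-fine} gives
\[
c(X,D)\ge n-p-\tfrac5{18}\delta=\dim Z+\tfrac{13}{18}\delta.\qedhere
\]
\end{proof}

\section{Lemmas}
We first record how our invariants change under birational maps.

\begin{lemma}\label{step}
Let $(X,B+M)$ be a $\QQ$-factorial generalized CY pair with a decomposition
$\Sigma$. Let $X\dashrightarrow X'$ be a flip or a divisorial contraction in an
MMP for some divisor. Then the push-forward $(X',B'+M')$ is a crepant
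generalized CY pair, and $|B'|-\rho(X')\ge|B|-\rho(X)$. The non-zero
push-forwards of the $S_i$ form a decomposition $\Sigma'$ with
$e(\Sigma')\ge e(\Sigma)$, which is spanning if $\Sigma$ is.
\end{lemma}

\begin{proof}
The map is crepant because $K_X+B+M\sim_\QQ0$. A flip changes none of the
numbers. If a divisor $E$ is contracted, then $N^1(X')=N^1(X)/\langle E\rangle$
and $|B|$ drops by at most $1$. The sum $\sum a_i$ also drops by at most $1$.
It drops only if some $S_i$ is a multiple of $E$, and then
$\dim\langle S_i\rangle$ drops by $1$.
\end{proof}

\begin{lemma}\label{extract}
Let $(X,B)$ be a CY pair on a $\QQ$-factorial klt Fano variety. Let $Y\to X$ be
a projective birational morphism from a normal variety, all of whose
exceptional divisors are lc places. Then $Y$ is of Fano type. If $Y$ is
$\QQ$-factorial, the crepant boundary $B_Y$ satisfies
$|B_Y|-\rho(Y)=|B|-\rho(X)$.
\end{lemma}

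\begin{proof}
For small $\ep>0$ the crepant pull-back of the klt log Fano pair
$(X,(1-\ep)B)$ has effective boundary. Each exceptional divisor contributes $1$
to both $|B_Y|$ and $\rho(Y)$.
\end{proof}

The next two lemmas account for the values of $\tau_2$ and $\tau_3$.

\begin{lemma}\label{local}
Let $o\in H$ be a complex canonical Gorenstein singularity of dimension
$d\in\{2,3\}$ with maximal ideal $\mm$. Let $H'$ be the divisor of a general
element of $\mm$. If $\lct(H,\mm)>\tau_d$, then $(H,H')$ is lc.
\end{lemma}

\begin{proof}
Let $d=2$. The fundamental cycle of a singularity of type $D$ or $E$ is not
reduced, so in these cases $\lct(H,\mm)\le1/2$. Thus $H$ is smooth or of type
$A$, and $H'$ is smooth or nodal.

Let $d=3$. By inversion of adjunction it is enough to show that the normal
surface $H'$ is lc. So assume that $H'$ is neither smooth nor Du Val. By Reid's
theorem \cite[2.11]{Re}, \cite[5.35]{KM} there is a crepant birational morphism
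$\pi\colon H^+\to H$, with $H^+$ canonical, of one of the following forms:
\begin{itemize}
\item the blow-up of $\mm$;
\item the $(2,1,1,1)$-weighted blow-up of $x^2+f_{\ge4}(y,z,t)=0$;
\item the $(3,2,1,1)$-weighted blow-up of
$x^2+y^3+yf_{\ge4}(z,t)+g_{\ge6}(z,t)=0$.
\end{itemize}
Write $\pi^*H'=H''+E$, where the Cartier divisor $E$ is the fixed part. In the
first two cases $H''$ moves without base points. In the third there is one base
point, given by $z=t=0$ on $E$. There $H^+$ is smooth and $E+H''$ has normal
crossings.

By assumption $(H^+,\lambda E)$ is lc for some $\lambda>5/6$. The lc threshold
of an effective integral divisor on a klt surface never lies in $(5/6,1)$; see
\cite[\S8]{Ko1}. Hence $(H^+,E)$ is lc outside a finite set. By Bertini's
theorem $(H^+,E+H'')$ is lc near $H''$. Adjunction to $H''$ shows that $H'$ is
lc.
\end{proof}

Passing to a cone, as in the next proof, is the method of \cite{BMSZ}, where it
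is attributed to Cheltsov. The link between boundaries and the threshold of the
vertex is \cite[Lemma 4.4]{Mo2}. For related gaps in the values of the
complexity see \cite{ELY}.

\begin{lemma}\label{gap}
Let $(X,B)$ be a CY pair, where $X$ is a $\QQ$-factorial klt Fano variety over
$k$ of dimension $d\in\{2,3\}$ with $\rho(X)=1$. If $|B|>1+\tau_d$, then there
is a CY pair $(X,B')$ over $k$ with $|B'|\ge2$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\Cl(X)$ be generated by $K_X$ and the components of $B$. It
is a direct sum of cyclic groups, exactly one of them infinite. Choose divisors
generating the summands, and trivializations of the appropriate multiples of
the torsion ones. These choices define
\[
Y=\Spec\bigoplus_{L\in\Lambda}H^0(X,\OOO_X(L)).
\]
Since $\Cl(X)$ embeds in $\Cl(X_{\bar k})$, this is a normal variety of
dimension $d+1$. Let $\mm$ be the ideal of its vertex. An effective
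$\QQ$-divisor $\Delta$ on $X$ defines a divisor $\Delta_Y$ on $Y$. The classes
in $\Lambda$ become trivial on $Y$, so $K_Y$ is Cartier.

The variety $Y$ is a finite cover, \'etale in codimension one, of an ordinary
cone over $X$. By \cite[3.1]{Ko2} and \cite[5.20]{KM}, $Y$ is klt, and
$(Y,\Delta_Y)$ is lc if and only if $(X,\Delta)$ is lc and $-(K_X+\Delta)$ is
nef. Every component of $B$ gives the divisor of an element of $\mm$. Therefore
$\lambda:=\lct(Y,\mm)\ge|B|>1+\tau_d$.

Over $\bar k$, let $H$ be the divisor of a general element of $\mm$. By
Bertini's theorem $(Y,H)$ is plt and $(Y,H,\mm^{\lambda-1})$ is lc. So $H$ is
canonical Gorenstein and $\lct(H,\mm\OOO_H)>\tau_d$. Lemma~\ref{local} and
inversion of adjunction give $\lambda\ge2$.

Let $g_1,\dots,g_N$ be homogeneous generators of $\mm$ over $k$. The summation
formula for multiplier ideals \cite{Ta} reads
\[
\mathcal J(Y,\mm^{t})=\sum_{t_1+\dots+t_N=t}
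\mathcal J(Y,g_1^{t_1}\cdots g_N^{t_N}).
\]
For each $t<2$, one of the summands is thus trivial at the vertex. Passing to
the limit, we find $t_j\ge0$ with $\sum t_j=2$ such that $(Y,\sum t_j\dv g_j)$
is lc. Such vectors form a rational polytope, so we may take $t_j\in\QQ$. Each
$g_j$ defines a non-zero effective integral divisor $G_j$ on $X$. Then
$\Delta=\sum t_jG_j$ has $|\Delta|\ge2$, the pair $(X,\Delta)$ is lc, and
$-(K_X+\Delta)$ is ample or torsion. Add to $\Delta$ a general member of
$|{-(K_X+\Delta)}|_\QQ$.
\end{proof}

\section{Proof of Theorem~\ref{Th-1}}
It remains to prove Proposition~\ref{Prop}.

\subsection{Inductive hypothesis}
We use induction on $n=\dim X$, for all ground fields at once. If $\Sigma$ is
empty there is nothing to prove. Otherwise $B\ne0$, so $K_X\equiv-B-M$ is not
pseudo-effective. By Lemma~\ref{step} we may run a $K_X$-MMP and assume that
there is a Mori fibre space $f\colon X\to Z$.

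\subsection{Case: $\dim Z>0$}\label{case-fib}
Let $F$ be the generic fibre. Those $S_i$ which have a horizontal component
restrict to a decomposition $\Sigma_F$ of $B|_F$. Since $\rho(X/Z)=1$, every
vertical prime divisor $G$ satisfies $\nu G=f^*P$ for a prime divisor
$P\subset Z$ and an integer $\nu\ge1$. If $b$ is the coefficient of $G$ in $B$,
then the coefficient of $P$ in the divisor $B_Z$ of Theorem~\ref{cbf} is at
least
\[
1-\frac{1-b}{\nu}\ge b.
\]
Hence the remaining $S_i$ have the form $f^*T_i$, and the $T_i$, with the same
$a_i$, form a decomposition $\Sigma_Z$ of $B_Z$. Restriction to $F$ kills the
$f^*T_i$, so
\begin{equation}\label{eq-rank}
\dim\langle S_i\rangle\ge\dim\langle S_i|_F\rangle+\dim\langle T_i\rangle.
\end{equation}
By induction and \eqref{eq-add},
\[
e(\Sigma)\le e(\Sigma_F)+e(\Sigma_Z)\le\wt(F)+\wt(Z)\le\wt(X).
\]
Suppose that $\Sigma$ is spanning and $X$ is not rationally connected. Then $Z$
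is not rationally connected. If $\Sigma_Z$ is spanning, we gain $1$ by
induction. If it is not, then \eqref{eq-rank} is strict and we gain $1$ again.
This settles the case.

We note a consequence. Let $(Y,B_Y)$ be an $n$-dimensional CY pair with $Y$
$\QQ$-factorial and of Fano type. Suppose that there is a contraction $Y\to T$
with $0<\dim T<n$. A $K_Y$-MMP over $T$ leads to the case just treated.
Therefore
\begin{equation}\label{eq-fib}
|B_Y|-\rho(Y)\le\wt(Y).
\end{equation}

\subsection{Case: $\dim Z=0$}\label{case-point}
Now $X$ is a Fano variety with $\rho(X)=1$; in particular it is rationally
connected. The pair $(X,B)$ is lc and $-(K_X+B)$ is ample or torsion. Enlarging
$B$, we may assume that $(X,B)$ is a CY pair. Since $e(\Sigma)\le|B|-1$, it is
enough to prove that $|B|-1\le\wt(X)$.

If $n=1$, then $\deg B=2$. Either $X\simeq\PP^1$ and $|B|\le2$, or $X$ has no
$k$-points and $|B|\le1$. In both cases we are done.

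Let $n\ge2$ and suppose that
\[
e_0:=|B|-1>\wt(X)\ge\tau_n>0.
\]
If $n\le3$, we may assume that $e_0\ge1$ by Lemma~\ref{gap}.

Call a CY pair $(Y,B_Y)$ \emph{admissible} if $Y$ is $\QQ$-factorial, of Fano
type and birational to $X$, and $|B_Y|-\rho(Y)\ge e_0$. We do not require it to
be crepant to $(X,B)$. By \eqref{eq-fib}, an admissible pair has no contraction
$Y\to T$ with $0<\dim T<n$.

\begin{claim}\label{cl-one}
If $(Y,B_Y)$ is admissible and $\rho(Y)=1$, then $\down{B_Y}$ has at most one
component.
\end{claim}

\begin{proof}
Suppose that $S_1,S_2$ are two components. Choose positive integers
$\nu_1,\nu_2$ such that $\nu_1S_1\sim\nu_2S_2$ are Cartier. Let $Y'$ be the
normalized graph of the pencil they span. The fibres of $Y'\to Y$ have
dimension at most one, so every exceptional divisor dominates a component of
$S_1\cap S_2$. At the generic point of such a component, the lc pair
$(Y,S_1+S_2)$ is \'etale locally a toric surface with its two invariant curves
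(\cite[4.15]{KM}, \cite[\S3.3]{Ko2}). There $Y'$ is the normalized blow-up of a
monomial ideal. Hence all exceptional divisors are lc places of $(Y,S_1+S_2)$,
and so of $(Y,B_Y)$. By Lemma~\ref{extract}, a small $\QQ$-factorialization of
$Y'$ carries an admissible pair. But it maps onto $\PP^1$, a contradiction.
\end{proof}

Call a boundary component \emph{fractional} if its coefficient lies in $(0,1)$.
Let $m$ be the least number of fractional components of an admissible pair of
Picard number one. Call such a pair \emph{minimal} if it has exactly $m$ of
them.

\begin{claim}\label{cl-link}
Let $(Y,B_Y)$ be minimal and let $E$ be an lc place of it. Then $E$ is a
divisor on a crepant minimal pair $(Y',B_{Y'})$. If $S=\down{B_Y}\ne0$, then
$Y\setminus S\dashrightarrow Y'\setminus E$ is an isomorphism in codimension
one.
\end{claim}

\begin{proof}
We may assume that $E$ is exceptional over $Y$. Extract $E$ and run a
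$(-E)$-MMP. By Lemmas \ref{step} and \ref{extract}, all pairs that occur are
admissible. The divisor $E$ is positive on every contracted ray, so it is not
contracted. Hence the program ends with a contraction of fibre type, whose base
must be a point. Thus we reach a pair $(Y',B_{Y'})$ with $\rho(Y')=1$ after
contracting exactly one divisor $G\ne E$. No fractional component has been
added, so this pair is minimal. If $S\neq0$, then $G=S$ by Claim~\ref{cl-one}.
\end{proof}

\begin{claim}\label{cl-red}
Some minimal pair has a component of coefficient one.
\end{claim}

\begin{proof}
By Claim~\ref{cl-link} it suffices to find a minimal pair that is not klt. Let
$(Y,B_Y)$ be minimal and klt. Since $|B_Y|>1$, it has at least two components.
Hence there is a non-zero $\QQ$-divisor $\Theta\sim_\QQ0$, supported on $B_Y$,
whose coefficients have non-negative sum. Let $\lambda$ be the largest number
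for which $B_Y+\lambda\Theta$ is an effective lc boundary. Then $\lambda$ is
rational and $(Y,B_Y+\lambda\Theta)$ is admissible. By the choice of $m$, no
component has disappeared. So this pair is minimal and not klt.
\end{proof}

Replacing $(X,B)$, but keeping $e_0$, we may now assume that $(X,B)$ is minimal
and
\[
B=S+\sum_{i=1}^mt_i^0F_i,\qquad0<t_i^0<1.
\]
Here $m\ge1$ because $|B|>1$. Vertices of polytopes of boundaries on a fixed
variety were used in \cite{Mo2}. We need to optimize over all compactifications
of $X\setminus S$ at once.

\begin{claim}\label{cl-m}
We have $m=1$.
\end{claim}

\begin{proof}
For each $i$ choose a rational function $g_i$ and an integer $N_i>0$ such that
$\frac1{N_i}\dv g_i-F_i$ is a multiple of $S$. For a divisor $E$ over $X$ put
$\lambda_i(E)=-\frac1{N_i}\ord_Eg_i$. For $t\in\RR^m$ let $A_t(E)$ be the log
discrepancy of $E$ with respect to
\[
B_t=B+\sum_i\frac{t_i-t_i^0}{N_i}\dv g_i .
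\]
The coefficient of $F_i$ in $B_t$ is $t_i$; that of $S$ may be negative. We
have $K_X+B_t\sim_\RR0$ and
\[
A_t(E)=A_{t^0}(E)+\sum_i(t_i-t_i^0)\lambda_i(E).
\]
Let
\[
P=\{t\in\RR^m_{\ge0}: A_t(E)\ge0\text{ for all }E\}\subset[0,1]^m.
\]
Fix a log resolution of $(X,B)$. In the definition of $P$ it suffices to use
the finite set $\EEE$ consisting of its exceptional divisors and the components
of $B$. Thus $P$ is a rational polytope.

Call $E$ \emph{good} if it is a divisor on a $\QQ$-factorial klt Fano model
$X_E$ of $X$ with $\rho(X_E)=1$, such that
$X\setminus S\dashrightarrow X_E\setminus E$ is an isomorphism in codimension
one. On $X_E$ we have $\frac1{N_i}\dv g_i=F_i-\lambda_i(E)E$. Hence
\begin{equation}\label{eq-pos}
\lambda_i(E)>0\qquad\text{for all $i$ and all good $E$.}
\end{equation}
Consider the face $P_E=\{t\in P:A_t(E)=0\}$. For rational $t\in P_E$, the
crepant transform of $(X,B_t)$ on $X_E$ is the CY pair $(X_E,E+\sum t_iF_i)$.

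The union of the $P_E$ over all good $E$ is a finite union of faces of $P$. It
contains $t^0$, since $S$ is good. So the maximum of $\sum t_i$ on this union
is attained at a vertex $t^*$ of $P$. The corresponding CY pair is admissible.
By the choice of $m$ it is minimal, and $0<t_i^*<1$ for all $i$. By
Claim~\ref{cl-link}, every $E$ with $A_{t^*}(E)=0$ is good. Let
$\EEE^*\subset\EEE$ be the set of such divisors. It is non-empty because the
pair has an lc place. Near $t^*$ the polytope $P$ is defined by
\[
\sum_i(t_i-t_i^*)\lambda_i(E)\ge0,\qquad E\in\EEE^*.
\]

Assume that $m\ge2$. Using \eqref{eq-pos}, choose $E\in\EEE^*$ with
$\lambda_1(E)/\lambda_2(E)$ maximal, and put
\[
\delta=(-\lambda_2(E),\lambda_1(E),0,\dots,0).
\]
Then $\sum_i\delta_i\lambda_i(E')\ge0$ for all $E'\in\EEE^*$, with equality for
$E'=E$. Thus $t^*+\ep\delta\in P_E$ for small $\ep>0$. The maximality of
$\sum t_i^*$ gives $\lambda_1(E)\le\lambda_2(E)$. Hence $\lambda_1\le\lambda_2$
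on all of $\EEE^*$, and by symmetry $\lambda_1=\lambda_2$ on $\EEE^*$. But then
both points $t^*\pm\ep(1,-1,0,\dots,0)$ lie in $P$, so $t^*$ is not a vertex.
This contradiction proves the claim.
\end{proof}

Therefore $B=S+tF$ with $e_0\le t<1$. For $n\le3$ this contradicts $e_0\ge1$.
For $n\ge4$, passing to $\bar k$ gives $t\le\tau_n$, which contradicts
$e_0>\tau_n$. Proposition~\ref{Prop} is proved. \qed

\section{Proof of Theorem~\ref{Th-2}}
We stack strongly twisted forms of a single Fano variety. Put
\[
(q,\phi)=(3,\ x^2)\quad\text{if }d=2,\qquad
(q,\phi)=(7,\ x^2-y^3)\quad\text{if }d=3.
\]
For $d=2$ the variable $y$ is to be omitted throughout. Note that
$\tau_d=(q-2)/(q-1)$. Let $s,z,w$ have weight $1$ and consider
\[
V^0=\{s\phi=z^q+w^q+s^q\}.
\]
For $d=2$ this is a smooth cubic surface in $\PP^3$. For $d=3$ it is a
hypersurface of degree $7$ in $\PP(1,1,1,2,3)$, where $y$ and $x$ have weights
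$2$ and $3$. The next lemma is proved by the method of maximal singularities,
as in \cite{CPR}.

\begin{lemma}\label{septic}
Let $d=3$. Then $V^0$ is a terminal Fano threefold with finite automorphism
group. If $\MMM\sim_\QQ-\mu K_{V^0}$, $\mu>0$, is a linear system without fixed
components, then $(V^0,\frac1\mu\MMM)$ is canonical.
\end{lemma}

\begin{proof}
We have $-K_{V^0}=A:=\OOO(1)$ and $A^3=7/6$. The base locus of $|A|$ is the
curve $\Gamma=\{s=z=w=0\}$. There are three singular points, all on $\Gamma$:
\begin{itemize}
\item $P_x=\{y=0\}$, of type $\frac13(1,1,2)$ in the coordinates $z,w,y$;
\item $P_y=\{x=0\}$, of type $\frac12(1,1,1)$ in the coordinates $z,w,x$;
\item $P_0=\{x^2=y^3\}$, the $cA_6$ point $s\eta=z^7+w^7$.
\end{itemize}
They are terminal. The system $|A|$ maps $V^0\setminus\Gamma$ to $\PP^2$. Over
$s\ne0$ the closures of the fibres are integral curves $x^2-y^3=\lambda s^6$ of
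$A$-degree $1$, which we call \emph{fibre curves}. They are elliptic except
over the smooth septic $z^7+w^7+s^7=0$. The identity component of the linear
algebraic group $\Aut(V^0)$ preserves this septic, so it acts trivially on
$\PP^2$. It then acts trivially on the elliptic fibres as well. Hence
$\Aut(V^0)$ is finite.

Put $\Delta=\frac1\mu\MMM$. Multiplicities and orders of $\MMM$ always mean
those of a general member. We exclude all possible non-canonical centres.

\emph{Step 1: centres meeting $s\ne0$.} Let $C$ be a curve meeting this open
set. If $C$ is not a fibre curve, then the fibre curve through its general
point is not a base curve of $\MMM$. So $\mult_C\Delta\le1$. If $C$ is a fibre
curve, it lies on a divisor $\{z+w=\lambda s\}$. This divisor is the union of
$\{s=z+w=0\}$ and an integral sextic surface $G\subset\PP(1,1,2,3)$ containing
$C$. Then $\mult_C\Delta\le A\cdot\Delta\cdot G=1$.

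If a point $P$ with $s\ne0$ is a non-canonical centre, then
$\mult_P(M_1\cdot M_2)>4\mu^2$ for general $M_1,M_2\in\MMM$ \cite[\S3]{Co}. But
the members of $|2A|$ through $P$ have finite base locus. So this multiplicity
is at most $2\mu^2A^3=\frac73\mu^2$, a contradiction.

\emph{Step 2: restriction to $s=0$.} This divisor is a union of seven surfaces
$S_j\simeq\PP(1,2,3)$ with coordinates $z,y,x$. On each of them
$\Gamma=\{z=0\}$. For a general $M\in\MMM$ and a suitable $N$, the divisor
$\frac N\mu M$ is cut out by a form of degree $N$. Its restriction to $S_j$ is
a non-zero combination of monomials $z^\alpha y^\beta x^\gamma$ with
$\alpha+2\beta+3\gamma=N$. Consequently $\mult_\Gamma\Delta\le1$, and
$\mult_P\Delta\le1/2$ for $P\in S_j\setminus\Gamma$.

The same monomials show that $\Delta$ has order at most $1/3$ for the weights
$\frac13(1,1,2)$ at $P_x$, and at most $1/2$ for the weights $\frac12(1,1,1)$
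at $P_y$. By Kawamata's theorem \cite{Ka} (see \cite[\S3.4]{CPR}), a terminal
point $\frac1r(1,a,r-a)$ can be a non-canonical centre only if this weighted
order exceeds $1/r$. So only the points of $\Gamma\setminus\{P_x,P_y\}$ remain.

\emph{Step 3: points of $\Gamma$.} A general $T\in|A|$ has an equation
$s(x^2-y^3)=h(z,s)$, where $\deg h=7$ and $h(1,0)\ne0$. It has Du Val points of
types $A_1,A_2,A_6$ at $P_y,P_x,P_0$. The only possible fixed curve of
$\MMM|_T$ is $\Gamma$, and its coefficient in $\Delta|_T$ is
$b=\mult_\Gamma\Delta\le1$.

Near $P_0$ the surface $T$ is $s\eta=z^7$. Let $T'\to T$ be the crepant toric
blow-up with weights $(1,6,1)$ on $(s,\eta,z)$. Denote its exceptional curve by
$O$ and the proper transform of $\Gamma$ by $\Gamma'$. The function $z/s$
defines a morphism $T'\to\PP^1$. Its fibre at infinity is $6\Gamma'$, and its
other fibres are proper transforms of fibre curves. The surface $T'$ is smooth
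along $O\setminus\Gamma'$ and has an $A_5$ point at $O\cap\Gamma'$. The
different on $\Gamma'$ has coefficients $\frac12,\frac23,\frac56$.

The pull-back $\Delta'$ of $\Delta|_T$ has degree $1$ on the fibres. Hence its
multiplicity at each point of $O\setminus\Gamma'$ is at most $1$. Also
$(\Delta'-b\Gamma')\cdot\Gamma'=1/6$. By inversion of adjunction,
$(T',\Gamma'+(\Delta'-b\Gamma'))$ is lc near $\Gamma'$. Since $b\le1$, it
follows that $(T,\Delta|_T)$ is lc near $\Gamma$. Therefore $(V^0,T+\Delta)$ is
lc near $\Gamma$. The divisor $T$ contains $\Gamma$ and is Cartier outside
$P_x$ and $P_y$. So $(V^0,\Delta)$ is canonical at the remaining points.
\end{proof}

\begin{lemma}\label{form}
Let $d\in\{2,3\}$, let $L$ be a finitely generated extension of $\CC$, and let
$u,a\in L^*$ be independent in $L^*/L^{*q}$. Then
\[
V=\{s\phi=z^q+uw^q+as^q\}
\]
is a form of $V^0$ over $L$ with the following properties.
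\begin{enumerate}
\renewcommand\labelenumi{(\alph{enumi})}
\item $\Cl(V)\otimes\QQ$ is generated by $K_V$.
\item Every pencil on $V$ without fixed components is taken by some birational
automorphism of $V$ over $L$ to a pencil $\MMM\sim_\QQ-\mu K_V$ such that
$(V,\frac1\mu\MMM)$ is canonical.
\end{enumerate}
There is an isomorphism $V_{\bar L}\simeq V^0_{\bar L}$ whose field of
definition contains $\sqrt a$.
\end{lemma}

\begin{proof}
The isomorphism rescales $x,y,z,w$ by $a^{1/2}$, $a^{1/3}$, $a^{1/q}$,
$(a/u)^{1/q}$. Some Galois automorphism fixes the first three roots and moves
the last one. Galois acts trivially on $\Cl(V^0_{\bar L})=\Cl(V^0)$. So the
class of a divisor on $V$ gives a class on $V^0$ that is invariant under
$w\mapsto\zeta w$, $\zeta^q=1$. The quotient of $V^0\setminus\{s=0\}$ by this
action is an affine space. Hence a multiple of the class is supported on
$\{s=0\}$. The geometric components of $\{s=0\}\subset V$ are conjugate over
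$L$, and (a) follows.

For $d=3$, (b) follows from (a) and Lemma~\ref{septic}. For $d=2$ it is the
untwisting theorem of Segre and Manin for cubic surfaces of Picard number one
\cite[Chapter 2]{KSC}: after a birational automorphism, all multiplicities of
$\MMM$ are at most $\mu$.
\end{proof}

The next lemma is an isotrivial instance of the principle, going back to
Sarkisov and Pukhlikov, that sufficiently twisted fibrations are rigid; see
\cite{Pu}. The use of boundedness of Fano varieties to bound a covering genus
is borrowed from \cite{BLZ}.

\begin{lemma}\label{twist}
For every $n$ there is a number $g(n)$ with the following property. Let $V$ be
as in Lemma~\ref{form}, and let $X$ be a complex variety of dimension $n$ with
function field $L(V)$. Assume that a model of $L(\sqrt a)$ is not covered by
curves of geometric genus at most $g(n)$. Then every rationally connected
fibration $X\dashrightarrow W$ satisfies $\CC(W)\subset L$.
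\end{lemma}

\begin{proof}
Suppose that $\psi\in\CC(W)\setminus L$. It defines a pencil $\MMM$ on $V$. By
(b) we may assume that $(V,\frac1\mu\MMM)$ is canonical. Choose smooth
projective models such that $f\colon X\to Z$ with $\CC(Z)=L$, the maps $X\to W$
and $\psi\colon X\to\PP^1$, and the map $\pi\colon X_L\to V$ from the generic
fibre of $f$ are all morphisms. We may also assume that $X$ carries a big
semiample $\QQ$-divisor $G$ with $G|_{X_L}\sim_\QQ-\pi^*K_V$. Let $H$ be a
fibre of $\psi$, and let
\[
\Delta\sim_\QQ\tfrac{1-\ep}\mu H+\ep G,\qquad0<\ep\ll1.
\]
The variety $X$ is covered by rational curves $C$ with $K_X\cdot C<0$ and
$H\cdot C=0$. So $K_X+\Delta$ is not pseudo-effective. Since $V$ is terminal,
$(K_X+\Delta)|_{X_L}$ is $\QQ$-linearly equivalent to an effective divisor
$\Theta$ whose components are exactly the $\pi$-exceptional divisors.

Let $A$ be the pull-back of a sufficiently ample $\QQ$-divisor on $Z$. Taking
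$\Delta$ and $A$ general, we may assume that $(X,\Delta+A)$ is $\frac12$-lc.
The least $b$ for which $K_X+\Delta+bA$ is pseudo-effective is a number
$b_0\in(0,1)$. By \cite[1.1.5, 3.9.2]{BCHM}, $b_0$ is rational, and there is a
birational contraction $X\dashrightarrow X'$ which is a minimal model of
$K_X+\Delta+bA$ for some rational $b>b_0$ and a weak lc model for $b_0$. Both
divisors are semiample on $X'$. They define contractions $X'\to Z'$ and
$X'\to T$, respectively.

Ratios of sections of multiples of either divisor lie in $L$, because $\Theta$
is exceptional. For $b>b_0$ they generate $L$. Thus $\CC(T)\subset\CC(Z')=L$.
Moreover $\dim T<\dim Z$, since otherwise $b_0$ could be decreased. On the
generic fibre, $X\dashrightarrow X'$ contracts exactly the components of
$\Theta$. So the generic fibre of $X'\to Z'$ is isomorphic to $V$ in
codimension one, and by (a) it is isomorphic to $V$.

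A general fibre $F$ of $X'\to T$ carries a $\frac12$-lc CY pair with big
boundary. By Birkar's theorem \cite{Bi}, such varieties of dimension at most
$n$ form a bounded family. So do their anticanonical models, which are
$\frac12$-lc Fano varieties. Hence $F$ has a very ample divisor $H_F$ of
bounded degree, and $\operatorname{vol}(-K_F)$ is bounded away from zero. Put
$\nu=\dim F$. Since $K_F+(\nu+1)H_F$ is effective, restriction to a general
member of $|H_F|$ gives
\[
\operatorname{vol}(-K_F-\delta H_F)\ge
\operatorname{vol}(-K_F)-\delta\nu(\nu+1)^{\nu-1}H_F^{\nu}.
\]
So $-K_F-\delta H_F$ is big for some $\delta>0$ depending only on $n$.

The variety $F$ is swept out by a positive-dimensional family of fibres of
$X'\to Z'$. Let $\iota\colon V^0\to F$ be an isomorphism onto a general one.
Then $-K_{V^0}-\delta\iota^*H_F$ is big, so $\iota$ has bounded degree.
Therefore the components of $\Hom(V^0,F)$ containing such maps form a bounded
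family. They are covered by curves of genus at most some $g(n)$.

A small deformation of $\iota$ is again an isomorphism onto a fibre of
$X'\to Z'$. Over an open subset of $Z'$ these isomorphisms form a finite
\'etale torsor $I$ under $\Aut(V^0)$. Letting $F$ vary, we conclude that $I$ is
covered by curves of genus at most $g(n)$. The components of $I$ are isomorphic
to each other, and by Lemma~\ref{form} they dominate a model of $L(\sqrt a)$.
This contradicts the assumption.
\end{proof}

\subsection{Construction of the tower}
Start with $U_0=\Aff^1$ with coordinate $v$, and put $u=v^q$. We define
inductively
\[
U_i=\{\phi(x_i,y_i)=z_i^q+w_i^q+a_i\}\subset U_{i-1}\times\Aff^{d+1}.
\]
The group $\boldsymbol\mu_q$ acts with weight one on $v$ and on all $w_j$, and
trivially on the other coordinates. The $a_i$ will be invariant regular
functions on $U_{i-1}$. Let $X_i$ be a model of the field of invariants
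$L_i=\CC(U_i)^{\boldsymbol\mu_q}$. Thus $L_0=\CC(u)$. Using $w_i/v$ as a
coordinate, we see that $L_i$ is the function field of the variety $V$ of
Lemma~\ref{form}, with $L=L_{i-1}$ and $a=a_i$.

To choose $a_i$, take a smooth projective model $Z$ of $L_{i-1}$ and a very
ample divisor $A$ with $K_Z+A$ nef. Let $R\in|2NA|$ be general and let
$\dv a_i=R-2NA$. The double cover defined by $\sqrt{a_i}$ is smooth, and its
canonical class is the pull-back of $K_Z+NA$. A covering family of curves of
genus $g$ on it therefore has $2g-2\ge N-1$. We take $N>2g(id+1)$.

The function $u$ is not a $q$-th power in $L_{i-1}$, because $\CC(u)$ is
algebraically closed in $L_{i-1}$. Along $R$, the function $u$ has order $0$
and $a_i$ has order $1$. So $u$ and $a_i$ are independent modulo $q$-th powers.
Multiplying $a_i$ by a suitable $2q$-th power, we make it regular on $U_{i-1}$
without affecting these properties.

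Now Lemma~\ref{twist} applies at every step. A rationally connected fibration
$X_i\dashrightarrow W$ factors through $X_{i-1}$, and
$X_{i-1}\dashrightarrow W$ is birational or again a rationally connected
fibration. By induction, $W$ is a point or $\CC(W)=L_j$ for some $j$. In
particular, $X_i$ is not rational for $i\ge1$, as it has no such fibration of
relative dimension one.

\subsection{The Fano model}
Represent each $a_i$ by an invariant polynomial. Give weight $1$ to $v$ and to
a new variable $s$. Give weights to $x_i,y_i,z_i,w_i$ so that
$\phi(x_i,y_i)-z_i^q-w_i^q$ is homogeneous of degree $q(q-1)e_i$. We choose the
integers $e_i$ successively so that $q(q-1)e_i>\deg a_i$. Let $Y$ be the affine
cone obtained by homogenizing the equations of $U_m$ with $s$, and put
\[
X=(Y\setminus\{0\})/(\GG_m\times\boldsymbol\mu_q),\qquad
D_Y=\dv s+\dv v+\tau_d\sum_{i=1}^m\dv z_i .
\]
The variety $Y$ and the $m+2$ divisors appearing in $D_Y$ are integral, being
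iterated flat families with integral fibres. The group acts freely where
$sv\ne0$ and at general points of $\{s=0\}$ and $\{v=0\}$. So $D_Y$ is the
pull-back of a boundary $D$ on $X$ with $|D|=2+m\tau_d$. Clearly $\CC(X)=L_m$.

The map $(s,v)\colon Y\to\Aff^2$ is flat. Its fibre over the origin is $Q^m$,
where $Q=\{\phi=z^q+w^q\}\subset\Aff^{d+1}$. The monomials of this equation
define a finite map $Q\to\Aff^d$. Under it, $(Q,\tau_d\dv z)$ is the crepant
pull-back of $d+1$ general hyperplanes through the origin with coefficients
\[
\left(\tfrac12,\tfrac56,\tfrac23\right)\quad(d=2),\qquad
\left(\tfrac12,\tfrac23,\tfrac{41}{42},\tfrac67\right)\quad(d=3).
\]
The coefficients add up to $d$. Hence $(Q,\tau_d\dv z)$ is lc and $Q$ is klt.
By inversion of adjunction and the $\GG_m$-action, $Y$ is klt and $(Y,D_Y)$ is
lc. Therefore $X$ is klt and $(X,D)$ is lc. Both $-K_X$ and $D$ have weighted
degree $2+(q-2)\sum e_i$. So $X$ is Fano and $K_X+D\sim_\QQ0$.

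The open set $\{sv\ne0\}\subset X$ is an iterated flat family over $\GG_m$ with
integral fibres. Its generic fibres $V\setminus\{s=0\}$ have torsion class
groups by Lemma~\ref{form}(a). Hence its own class group is torsion. The two
removed prime divisors are proportional in $\Cl(X)\otimes\QQ$, so
$\rk\Cl(X)=1$.

Finally, $c(X,D)=m(d-\tau_d)$, which equals $13m/6$ for $d=3$. The only
projective spaces that occur as bases of rationally connected fibrations of $X$
are the point and $\PP^1$. So the least relative dimension is
$3m=\frac{18}{13}c(X,D)$. Theorem~\ref{Th-2} is proved. \qed

\subsubsection*{Concluding remark}
The boundary is changed in the course of \ref{case-point}. So, unlike the
fibrations in \cite{Mo1} and \cite{Mo2}, ours are not claimed to be crepant. We
have also not determined the best values of $\tau_d$ for $d\ge4$. They have no
effect on \eqref{eq-main} or on Corollary~\ref{Cor}, since
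$\tau_d/d<1/4<5/18$.

\end{document}
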